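\documentclass[a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,natbib}
\usepackage[shortlabels]{enumitem}
\setcitestyle{authoryear,open={(},close={)}}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\KF}{\mathsf{KF}}
\newcommand{\PKF}{\mathsf{PKF}}
\newcommand{\FDE}{\mathsf{FDE}}
\newcommand{\SI}{\mathsf{SI}}
\newcommand{\Pwf}{\PKF^{\mathsf{wf}}}
\newcommand{\Pni}{\PKF^{\mathsf{ni}}}
\newcommand{\Paut}{\PKF^{\mathsf{aut}}}
\newcommand{\IND}{\mathsf{IND}}
\newcommand{\TI}{\mathsf{TI}}
\newcommand{\DI}{\mathsf{DI}}
\newcommand{\LI}{\mathsf{LI}}
\newcommand{\NI}{\mathsf{NI}}
\newcommand{\cs}{\mathsf{cs}}
\newcommand{\cp}{\mathsf{cp}}
\newcommand{\Sent}{\mathsf{Sent}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\dep}{\mathrm{dp}}
\newcommand{\LT}{\mathcal L_T}
\newcommand{\R}{\mathcal R}
\newcommand{\Then}{\Rightarrow}
\newcommand{\Iff}{\Leftrightarrow}
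\newcommand{\cor}[1]{\ulcorner #1\urcorner}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\tv}[1]{\lVert #1\rVert}
\newcommand{\dneg}{\dot\neg}
\newcommand{\dand}{\mathbin{\dot\wedge}}
\newcommand{\nn}{{\sim}}
\newcommand{\res}{{\upharpoonright}}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\newtheorem{remark}[definition]{Remark}

\title{$\KF$, $\PKF$, and Induction on Inferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reinhardt asked for an independent axiomatization of the inferences that
the Kripke-Feferman theory $\KF$ proves to preserve truth. According to
\cite{CS}, these \emph{significant inferences} are the derivable sequents
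of $\PKF^+$, the non-classical theory $\PKF$ with transfinite induction
below $\varepsilon_0$. We show that this is false. There is a significant
inference that remains underivable when $\PKF$ is given true arithmetic,
together with transfinite induction and its dual along every arithmetical
well-founded relation. We then give a correct axiomatization, by a rule of
\emph{nested induction} in which an inference is used twice as induction
hypothesis. With this rule below $\varepsilon_0$, $\PKF$ derives exactly
the significant inferences of $\KF$, and indeed of every extension of $\KF$
by further inferences. For this, neither a single use of the hypothesis nor
a smaller ordinal suffices. Finally, the bound need not be postulated: the
same sequents are obtained by admitting the rule along just those relations
that the theory has itself proved well-founded.
\end{abstract}

\section{Introduction}

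The fixed-point theory of truth of \cite{Kri} has two standard
axiomatizations. The theory $\KF$ \citep{Fef} describes a fixed point from
outside, in classical logic. The theory $\PKF$ \citep{HH} reasons in the
logic of the fixed point itself. Classical logic is convenient, but $\KF$
has theorems that are not true by its own standards.
\cite{Rei85,Rei86} therefore proposed to use $\KF$ as a mere instrument
for establishing the sentences it proves true, which he called its
significant part. He asked for a natural axiomatization that stays within
this part, both
\begin{enumerate}[a)]
\item of the sentences that $\KF$ proves true, and
\item of the inferences that $\KF$ proves to preserve truth.
\end{enumerate}
This is known as \textsc{Reinhardt's Challenge}.

Question a) is well understood. $\PKF$ proves fewer sentences than $\KF$
proves true \citep{HH}, but the difference disappears if induction is
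restricted to arithmetical formulae on both sides \citep{HN}, or if $\PKF$
is extended to the theory $\PKF^+$ by transfinite induction below
$\varepsilon_0$ \citep{Nic}. Question b) was taken up by \cite{CS}. Let
$\KF\SI$ be the set of sequents $\Gamma\Then\Delta$ such that $\KF$ proves
$T\cor\Gamma\Then T\cor\Delta$. Their main result (Proposition~4.15)
identifies the significant inferences of twelve $\KF$-like theories with
the derivable sequents of twelve $\PKF$-like theories.\footnote{All
references to \cite{CS} are to the arXiv version of May 2020.} Eight of
the pairs have restricted or internal induction. The other four concern
$\KF$ proper and its consistent, complete and symmetric variants
$\KF_\star$, for which the assertion is $\KF_\star\SI=\PKF^+_\star$. They
leave open whether induction up to $\varepsilon_0$ can be justified from
the significant standpoint.

We show that the assertion fails in all four cases with full induction,
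and we replace it by a stronger theorem about a different rule.
\begin{enumerate}
\item \emph{Transfinite induction does not suffice}
(Proposition~\ref{neg}). $\KF$ proves that truth is preserved when a double
negation is deleted behind a quantifier prefix. A closed sequent
expressing a special case of this is not derivable in any $\PKF^+_\star$.
Longer well-orderings, the dual induction rule, contraposition where it is
sound, and true arithmetic do not help.
\item \emph{Nested induction suffices} (Proposition~\ref{main}). Let $\Pni$
be $\PKF$ with nested induction below $\varepsilon_0$. For every set $H$
of sequents, $\Pni+H$ derives exactly the inferences that preserve truth
provably in $\KF$, given that those in $H$ do. In particular
$\Pni_\star=\KF_\star\SI$. Both the nesting and the ordinal are needed for
this theorem (Propositions~\ref{twice} and~\ref{bound}).
\item \emph{The ordinal is reached from within} (Proposition~\ref{aut}).
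The same holds for a system that mentions no ordinal notations, and admits
nested induction along a relation only after proving that relation
well-founded in non-classical logic.
\end{enumerate}
The counterexample does not touch Nicolai's answer to Question a), nor the
eight pairs with restricted or internal induction.

The obstacle is easy to describe. To follow a classical proof by
induction one needs the hypothesis that earlier \emph{inferences} preserve
truth. Since $\PKF$ has no suitable conditional, this hypothesis is not a
formula, and induction for formulae does not apply to it. The lack of a
conditional is a familiar source of weakness in $\PKF$. \cite{FNH}
compensate for it by reflection principles for sequents and rules, and
\cite{FND} by adding a conditional to the language. Their results concern
proof-theoretic strength. Our rule is an ordinary sequent rule in the
original language, and its shape recalls the nested recursion of
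\cite{Tait}. The main tools are standard: formalized cut elimination,
Cohen forcing, and Kripke's construction with values in a lattice
\citep[cf.][]{Fit}.

\subsection{Plan of the paper}
Section~\ref{prelim} fixes notation and states the result on cut
elimination that we use. Section~\ref{theories} introduces the theories
and the induction rules. Section~\ref{challenge} proves the results above
and draws a consequence for the \textsc{Generalized Reinhardt Problem} of
\cite{CS}.

\section{Preliminaries}\label{prelim}

\subsection{Language and notation}
The language of $\PA$ has finitely many symbols for primitive recursive
functions. These include the substitution and numeral functions, and an
operation of appending an entry under which every number codes exactly one
finite sequence. Further functions are used through their definitions in
$\PA$. Formulae of this language are \emph{arithmetical}, and $\LT$ is its
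extension by a unary predicate $T$. The logical primitives are
$=,\neg,\wedge,\forall$, and $\vee,\exists,\to$ are the usual
abbreviations. A formula is \emph{positive} if it is built from
arithmetical formulae and atoms $Tt$ by $\wedge,\vee,\forall,\exists$.

We identify expressions with their codes. $\Sent$ defines the set of
$\LT$-sentences and $\val(s)$ is the value of the closed term $s$. A dot
over a logical symbol or $T$ indicates the corresponding operation on
codes, and $\dot x$ is the numeral of $x$. For an open formula $\varphi$,
$T\cor\varphi$ means $T\cor{\varphi(\dot x_1,\dots,\dot x_n)}$, and
$T\cor\Gamma=\{T\cor\gamma\mid\gamma\in\Gamma\}$. We write $\prec$ for the
standard ordering of the notations below $\varepsilon_0$, and
$z\prec_\alpha y$ for $z\prec y\prec\alpha$. The symbol $\lhd$ stands for
any binary relation given by an arithmetical formula without parameters.

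\subsection{Sequent calculi}
Sequents are pairs $\Gamma\Then\Delta$ of finite sets of formulae, and
$\varphi\Iff\psi$ abbreviates two sequents. To add a set of sequents to a
system is to add all their substitution instances as initial sequents.

The calculus $\FDE_=$ \citep[cf.][\S2.2]{CS} has the initial sequents
$\varphi\Then\varphi$, weakening, cut, reflexivity and replacement for
$=$, and the classical rules for $\wedge$ and $\forall$. It also has left
and right rules that treat $\neg\neg\varphi$ as $\varphi$,
$\neg(\varphi\wedge\psi)$ as the disjunction of $\neg\varphi$ and
$\neg\psi$, and $\neg\forall x\varphi$ as the existential quantification
of $\neg\varphi$. We include the classical negation rules for equations.
The classical rules for $\vee$ and $\exists$ are derivable, and so is
$\forall x(\varphi\vee\psi)\Then\varphi\vee\forall x\psi$ for $x$ not free
in $\varphi$.

We also need one-sided $\omega$-derivations. Their formulae are in
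negation normal form, and $\nn\varphi$ is the normal form of
$\neg\varphi$. If $\varphi$ begins with a quantifier, $\varphi_i$ is its
$i$-th numerical instance. If $\varphi$ is a conjunction or disjunction,
$\varphi_0$ is its first component and $\varphi_i$, for $i\geq1$, its
second. Let $\PA_T$ be classical $\PA$ in $\LT$, with full induction and no
axioms for $T$. The following is the formalized cut elimination theorem
\citep{Min,Buc}. The free predicate contributes only the second kind of
axiom.

\begin{fact}\label{cutelim}
Let $\Lambda(x)$ be a finite set of formulae whose disjunction is provable
in $\PA_T$. There are $\alpha<\varepsilon_0$, a primitive recursive set of
\emph{nodes}, and primitive recursive functions giving roots $r(n)$ and,
for each node $u$, a finite set of sentences $\Lambda_u$, a last inference,
successors $u[i]$ $(i\in\omega)$ and an ordinal $o(u)\prec\alpha$, such
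that $\PA$ proves the following. Each $r(n)$ is a node with
$\Lambda_{r(n)}=\Lambda(\bar n)$, and the last inference of each node $u$
is one of:
\begin{itemize}
\item[$(\mathrm{Ax})$] $\Lambda_u$ contains a true arithmetical literal, or
contains $Ts$ and $\neg Tt$ with $\val(s)=\val(t)$;
\item[$(\bigwedge)$] the principal formula $\varphi\in\Lambda_u$ is a
conjunction or universal, and
$\Lambda_{u[i]}\subseteq\Lambda_u\cup\{\varphi_i\}$ for all $i$;
\item[$(\bigvee)$] the principal formula $\varphi\in\Lambda_u$ is a
disjunction or existential, and for a specified $k$,
$\Lambda_{u[i]}\subseteq\Lambda_u\cup\{\varphi_k\}$ for all $i$;
\item[$(\mathrm{Rep})$] $\Lambda_{u[i]}\subseteq\Lambda_u$ for all $i$.
\end{itemize}
In the last three cases each $u[i]$ is a node and $o(u[i])\prec o(u)$.
\end{fact}

We take nodes to be finite paths from a root, so that functions on nodes
can be defined by recursion along paths.

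\section{$\KF$-like and $\PKF$-like theories}\label{theories}

\begin{definition}[Truth sequents]
Below, $s,t$ range over closed terms, $x,y$ over sentences, and $w$ over
formulae with at most the variable $v$ free. These conditions are
understood as arithmetical formulae in the antecedents.
\begin{align*}
\tag{T1} T(s\doteq t)&\Iff\val(s)=\val(t)
 & T(\dneg(s\doteq t))&\Iff\val(s)\neq\val(t)\\
\tag{T2} T(\dot Ts)&\Iff T(\val(s))
 & T(\dneg\dot Ts)&\Iff\neg\Sent(\val(s))\vee T(\dneg\val(s))\\
\tag{T3} T(\dneg\dneg x)&\Iff Tx\\
\tag{T4} T(x\dand y)&\Iff Tx\wedge Ty
 & T(\dneg(x\dand y))&\Iff T\dneg x\vee T\dneg y\\
\tag{T5} T(\dot\forall v\,w)&\Iff\forall z\,Tw[\dot z/v]
 & T(\dneg\dot\forall v\,w)&\Iff\exists z\,T\dneg w[\dot z/v]\\
\tag{T6} Tw[s/v]&\Iff Tw[\dot z/v]&&\text{where }z=\val(s)\\
\tag{T7} Tz&\Then\Sent(z)
\end{align*}
\end{definition}

\begin{definition}[$\KF_\star$, $\PKF_\star$]
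$\KF$ is $\PA_T$ with the truth sequents. $\PKF$ is $\FDE_=$ with the
axioms of $\PA$, the truth sequents, and
\[
(\mathrm N)\ \ \neg Tz\Iff\neg\Sent(z)\vee T\dneg z
\qquad\qquad
(\IND)\ \ \frac{\Gamma,\varphi(u)\Then\varphi(u+1),\Delta}
{\Gamma,\varphi(0)\Then\varphi(t),\Delta}
\]
with $u$ an eigenvariable. The index $\star$ is empty, $\cs$, $\cp$ or
$\mathsf S$. It indicates the addition of a set $H_\star$, which is
respectively empty or consists of the following sequent, for sentences
$x,y$:
\[
Tx,T\dneg x\Then\emptyset,\qquad\quad
\emptyset\Then Tx,T\dneg x,\qquad\quad
Tx,T\dneg x\Then Ty,T\dneg y.
\]
\end{definition}

\begin{remark}
\cite{CS} state most truth sequents as rules, and obtain the variants of
$\PKF$ from the negation rules of three-valued logics. By cut,
\textup{(N)} and \textup{(T7)}, these formulations are equivalent to ours.
The sequent $\neg\Sent(z)\Then\neg Tz$, which is part of \textup{(N)}, is
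not on their list but is needed for Lemma~\ref{transp}. Including it only
strengthens our underivability results.
\end{remark}

Let $\varphi^+$ be the positive formula obtained from $\varphi$ by pushing
negations inwards, leaving arithmetical subformulae alone, and replacing
$\neg Tt$ according to (N). We apply $^+$ to sequents formula by formula.
A positive formula is trivially equivalent to its translation.

\begin{lemma}\label{transp}
In $\PKF$, classical logic holds for arithmetical formulae, and all
theorems of $\PA$ are derivable. For every $\varphi$, $\PKF$ derives
$\varphi\Iff\varphi^+$ and $\varphi^+\Iff T\cor\varphi$, and $\KF$ derives
the latter.
\end{lemma}
\begin{proof}
By induction on formulae, as in \cite{HH}. The first equivalence uses the
logical rules and (N). The second uses (T1)--(T5).
\end{proof}

\begin{definition}[Significant inferences]
If $S$ is $\Gamma\Then\Delta$, let $TS$ be $T\cor\Gamma\Then T\cor\Delta$,
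and let $TH=\{TS\mid S\in H\}$. We put
$\KF_\star\SI=\{S\mid\KF_\star\vdash TS\}$.
\end{definition}

We allow open sequents here, but our counterexamples will be closed. By
Lemma~\ref{transp}, $TS$ and $S^+$ are interchangeable in $\KF$. Since
$H_\star$ consists of positive formulae, $\KF_\star$ is $\KF+TH_\star$.

We turn to the induction rules. An \emph{operator} $\Phi(X)$ is built by
$\wedge,\vee,\forall,\exists$ from $\LT$-formulae and atoms $X(s,t)$, where
$X$ is a placeholder. It may contain $y$, $u$ and other free variables.
Given $\lhd$ and a formula $A(y,u)$, we write $\Phi(A_y)$ for the result of
replacing each $X(s,t)$ by $s\lhd y\wedge A(s,t)$.

\begin{definition}[Induction rules]
With $y,u$ not free in $\Gamma,\Delta$, \emph{transfinite induction} and
its \emph{dual} are
\[
(\TI_\lhd)\ \frac{\Gamma,\forall z(z\lhd y\to\varphi(z))\Then\varphi(y),\Delta}
{\Gamma\Then\varphi(t),\Delta}
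\qquad
(\DI_\lhd)\ \frac{\Gamma,\varphi(y)\Then\exists z(z\lhd y\wedge\varphi(z)),\Delta}
{\Gamma,\varphi(t)\Then\Delta}.
\]
\emph{Nested induction} $(\NI_\lhd)$ is the rule, for operators
$\Phi,\Psi$,
\[
\frac{\Gamma,A(y,u)\Then\Phi(A_y),\Delta\qquad
\Gamma,\Phi(B_y)\Then\Psi(A_y),\Delta\qquad
\Gamma,\Psi(B_y)\Then B(y,u),\Delta}
{\Gamma,A(s,t)\Then B(s,t),\Delta}.
\]
\emph{Linear induction} $(\LI_\lhd)$ is the special case in which $\Psi$ is
$B(y,u)$, so that the third premise is trivial.
\end{definition}

The premises of $\NI_\lhd$ form a chain from $A(y,u)$ to $B(y,u)$ with two
gaps, one from $\Phi(A_y)$ to $\Phi(B_y)$ and one from $\Psi(A_y)$ to
$\Psi(B_y)$. Each gap is closed by the hypothesis that $B$ follows from $A$
below $y$. Linear induction already contains the first two rules. For
$\TI_\lhd$ take $A$ to be $0=0$ and $\Phi$ to be
$\forall z(z\lhd y\to X(z,u))$. For $\DI_\lhd$ take $B$ to be $0=1$ and
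$\Phi$ to be $\exists zX(z,u)$.

\begin{definition}
$\Pwf$ is $\PKF$ with all true arithmetical sentences, and with $\TI_\lhd$
and $\DI_\lhd$ for all $\lhd$ that are well-founded on $\mathbb N$. For a
set $\R$ of relations, $\PKF[\R]$ is $\PKF$ with $\NI_\lhd$ for all
$\lhd\in\R$. We put
$\Pni=\PKF[\{\prec_\alpha\mid\alpha<\varepsilon_0\}]$.
\end{definition}

The theory $\PKF^+_\star$ of \cite{CS} is contained in $\Pwf_\star$. The
next lemma shows that formulations with contraposition as a primitive rule
are covered too.

\begin{lemma}
The rule that passes from $\Gamma\Then\Delta$ to
$\neg\Delta\Then\neg\Gamma$ is admissible in $\Pwf$ and
$\Pwf_{\mathsf S}$.
\end{lemma}
\begin{proof}
By induction on derivations. By (N), (T3) and (T7), the contrapositive of
the clause in (T1)--(T6) for a sentence reduces to the clauses for that
sentence and its negation. The contrapositives of (T7), (N) and
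$H_{\mathsf S}$ follow from these sequents together with (N) and (T3).
Arithmetical formulae behave classically, and the logical rules come in
dual pairs. The contrapositive of an instance of $\IND$ is obtained by
$\IND$ for $\neg\varphi(\max(t-u,0))$. Finally, replacing $\varphi$ by
$\neg\varphi$ exchanges $\TI_\lhd$ and $\DI_\lhd$.
\end{proof}

\section{Reinhardt's Challenge}\label{challenge}

\subsection{Transfinite induction does not suffice}

By diagonalization, fix a term $d(z)$ such that, for every $m$, the value
of $d(\bar m)$ is the sentence $T(d(\bar m))$. Then $\tau(z):=T(d(z))$ is a
family of truth-tellers. For $n\geq1$ let
\begin{align*}
\theta_n&:=\exists x_1\forall y_1\dots\exists x_n\forall y_n\,
  \tau(\ang{x_1,y_1,\dots,x_n,y_n}),\\
\theta'_n&:=\exists x_1\forall y_1\dots\exists x_n\forall y_n\,
  \neg\neg\tau(\ang{x_1,y_1,\dots,x_n,y_n}).
\end{align*}
Let $\delta$ be the positive sentence $\exists n\,T(\theta_{n+1})$, which
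says that some $\theta_n$ is true, and let $\delta'$ be
$\exists n\,T(\theta'_{n+1})$.

\begin{proposition}\label{neg}
The sequent $\delta'\Then\delta$ belongs to $\KF\SI$, but it is not
derivable in $\Pwf_\star$ for any $\star$. Hence
$\PKF^+_\star\neq\KF_\star\SI$ for all $\star$.
\end{proposition}

For the first claim, reason in $\KF$ and fix $n$. Show by induction on
$j\leq n$ that, for all numerical values of the first $2(n-j)$ quantified
variables, if the remainder of $\theta'_n$ is true then so is the
remainder of $\theta_n$. The base is (T3), and the step uses (T3) and (T5).
So $\KF\vdash\delta'\Then\delta$, and Lemma~\ref{transp} applies.

For the second claim we use a forcing model in which a truth sequent fails,
but only at conditions of great depth. The point is that tracing a failure
back through one inference increases the depth by at most one.

\begin{definition}[Graded lattices]
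Let $\mathbb P$ be a partial order of \emph{conditions}, with a function
$\dep:\mathbb P\to\omega$ and a weakest condition of depth $0$. For
$U\subseteq\mathbb P$, let $U^\perp$ be the set of conditions with no
extension in $U$. The \emph{regular} sets, those with $U=U^{\perp\perp}$,
are closed under extension. They form a complete Boolean algebra in which
meets are intersections and $^\perp$ is the complement. A \emph{graded
lattice} is a family $\mathbb L$ of regular sets, closed under arbitrary
meets and joins, such that
\begin{itemize}
\item[\textup{(G)}] if $U\in\mathbb L$ and $Z\in\{U,U^\perp\}$, every
$p\notin Z$ has an extension $q\in Z^\perp$ with $\dep(q)\leq\dep(p)+1$.
\end{itemize}
\end{definition}

A \emph{valuation} is a map $\nu:\mathbb N\to\mathbb L$ that is $0$ outside
the sentences. It gives each sentence a value in $\mathbb L$ as follows.
Arithmetical literals have their classical value.
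$\tv{Tt}=\nu(\val(t))$, and $\tv{\neg Tt}$ is $\nu(\dneg\val(t))$ if
$\val(t)$ is a sentence and $1$ otherwise. Further,
$\tv{\neg\neg\varphi}=\tv\varphi$. Conjunctions and universal sentences get
the meet of the values of their components or numerical instances. Their
negations get the join of the values of the negated components or
instances. Thus (N) holds by definition, and arithmetical sentences have
their classical value.

A condition \emph{refutes} $\Gamma\Then\Delta$ if, for some numerical
values of the free variables, it lies in $\tv\varphi$ for all
$\varphi\in\Gamma$ and in $\tv\psi^\perp$ for all $\psi\in\Delta$. The
sequent \emph{holds} if no condition refutes it, that is, if the meet of
the antecedent is always below the join of the succedent.

\begin{lemma}\label{trace}
If $p$ refutes the conclusion of an inference of $\Pwf$, then some
extension $q$ of $p$ with $\dep(q)\leq\dep(p)+1$ refutes a premise.
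\end{lemma}
\begin{proof}
Fix the values of the free variables. Every extension of $p$ treats the
side formulae as $p$ does. For weakening, the rules for equations, the
rules for $\neg\neg$, and the rules that introduce a meet on the left or a
join on the right, take $q=p$. The other cases are as follows.

\emph{A meet on the right.} If $p\in(\bigwedge_iU_i)^\perp$, then
$p\notin U_i$ for some $i$, and (G) gives $q\in U_i^\perp$.

\emph{A join on the left.} If $p\in\bigvee_iU_i$, then
$p\notin U_i^\perp$ for some $i$, and (G) gives $q\in U_i$.

\emph{Cut on $\varphi$.} Give arbitrary values to any new variables. Either
$p\in\tv\varphi$, or (G) gives $q\in\tv\varphi^\perp$.

$\IND$. There is $n$ with $p\in\tv{\varphi(\bar n)}$ and
$p\notin\tv{\varphi(\bar n+1)}$. Apply (G) to the latter.

$\TI_\lhd$. Choose a $\lhd$-minimal $n$ with
$p\notin\tv{\varphi(\bar n)}$. Then
$p\in\tv{\forall z(z\lhd\bar n\to\varphi(z))}$, and (G) gives
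$q\in\tv{\varphi(\bar n)}^\perp$.

$\DI_\lhd$. Choose a $\lhd$-minimal $n$ with
$p\notin\tv{\varphi(\bar n)}^\perp$. Then
$p\in\tv{\exists z(z\lhd\bar n\wedge\varphi(z))}^\perp$, and (G) gives
$q\in\tv{\varphi(\bar n)}$.
\end{proof}

Call a sentence $Tt$ an \emph{$m$-teller} if the value of $t$ is the
sentence $\tau(\bar m)$. This determines $m$, and $\tau(s)$ is a
$\val(s)$-teller for every closed term $s$.

\begin{lemma}\label{model}
Let $V,W:\mathbb N\to\mathbb L$ and $\star\in\{\cs,\cp\}$. There is a
valuation $\nu$ such that $\nu(\chi)=V(m)$ and $\nu(\neg\neg\chi)=W(m)$ for
every $m$-teller $\chi$, and all initial sequents of $\Pwf_\star$ hold,
except possibly the instances of \textup{(T3)} in which $x$ is a teller.
\end{lemma}
\begin{proof}
Let $c=0$ if $\star=\cs$, and $c=1$ if $\star=\cp$. Define a monotone map
$J$ on valuations. If $\chi$ is an $m$-teller, $J(\nu)$ sends $\chi$,
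$\neg\chi$, $\neg\neg\chi$ to $V(m)$, $c$, $W(m)$. Any other sentence falls
under exactly one clause of (T1)--(T5), and $J(\nu)$ sends it to the value
under $\nu$ of the right side of that clause. Iterate $J$ from the
valuation that is $c$ on all sentences, taking joins at limits if $c=0$ and
meets if $c=1$. Let $\nu$ be the fixed point reached.

The clauses (T1)--(T5) hold by construction, except that those for $\chi$,
$\neg\chi$ and $\neg\neg\chi$ were overridden. The first two are still
satisfied, because $\tau(\bar m)$ is itself an $m$-teller. (T7) is
immediate. Every stage is invariant under replacing closed terms by closed
terms of equal value, since $J$ preserves this property. This gives (T6).

It remains to check $H_\star$. Let $c=0$. We show that at each stage $\mu$
we have $\mu(x)\wedge\mu(\neg x)=0$ for all sentences $x$. At limits this
follows from infinite distributivity. Consider a successor stage $J(\mu)$.
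The pairs involving an overridden clause are $(\chi,\neg\chi)$,
$(\neg\chi,\neg\neg\chi)$ and $(\neg\neg\chi,\neg\neg\neg\chi)$ for tellers
$\chi$. They cause no difficulty, since $\neg\chi$ and $\neg\neg\neg\chi$
have value $c$ at every stage. For other $x$ not beginning with $\neg$, the
claim follows from the claim for $\mu$ by distributivity. For other
$x=\neg y$ we have $J(\mu)(\neg\neg y)=\mu(y)\leq J(\mu)(y)$, so the claim
reduces to that for $y$. If $c=1$, the dual argument gives
$\mu(x)\vee\mu(\neg x)=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{neg}]
Since $\Pwf$ and $\Pwf_{\mathsf S}$ are contained in $\Pwf_\cs$, we may
assume $\star\in\{\cs,\cp\}$. Suppose $\delta'\Then\delta$ has a derivation
of height $h$, and choose $N$ with $2N>h$.

\emph{The lattice.} A condition is a finite function $p$ from non-empty
finite sequences of natural numbers to $\{0,1\}$, whose domain is closed
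under non-empty initial segments. Extension is inclusion. A sequence
$\sigma$ in the domain is \emph{live} if $p(\sigma\res i)\equiv i\pmod2$
for $1\leq i\leq|\sigma|$. Let $\dep(p)$ be the greatest length of a live
sequence, or $0$ if there is none. A set of conditions is
\emph{increasing} if it is closed under changing values from $0$ to $1$,
and \emph{decreasing} if it is closed under the opposite change. Let
$\mathbb L$ consist of the increasing regular sets.

If $U$ is increasing, then $U^\perp$ is decreasing. Indeed, let $p'$ come
from $p$ by lowering values, and suppose $p'$ has an extension in $U$.
Restoring the values of $p$ in it gives an extension of $p$ in $U$. In the
same way, if $U$ is decreasing then $U^\perp$ is increasing. So $\mathbb L$
is closed under joins $(\bigcup_iU_i)^{\perp\perp}$ as well as under
intersections.

To verify (G), let $p\notin Z$. By regularity $p$ has an extension in
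$Z^\perp$. Set all its new values to $0$ if $Z=U$, and to $1$ if
$Z=U^\perp$. The resulting $q$ is still in $Z^\perp$. Values alternate
along a live sequence, so a sequence live in $q$ has at most one non-empty
initial segment outside the domain of $p$. Hence $\dep(q)\leq\dep(p)+1$.

\emph{The valuation.} The set $[\sigma]=\{p\mid p(\sigma)=1\}$ belongs to
$\mathbb L$, and $[\sigma]^\perp=\{p\mid p(\sigma)=0\}$. As conditions are
finite,
\begin{equation}\label{dense}
\textstyle\bigvee_k[\sigma k]=1\qquad\text{and}\qquad\bigwedge_k[\sigma k]=0.
\end{equation}
With $i$ ranging over $1,\dots,|\sigma|$, put
\[
V(\sigma)=\bigvee_{i\text{ even}}[\sigma\res i],\qquad
O(\sigma)=\bigwedge_{i\text{ odd}}[\sigma\res i].
\]
Let $W(\sigma)=V(\sigma)\vee O(\sigma)$ if $|\sigma|=2N$, and
$W(\sigma)=V(\sigma)$ otherwise. Take $\nu$ from Lemma~\ref{model}. A
condition that refutes an initial sequent must lie in
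$W(\sigma)\cap V(\sigma)^\perp=O(\sigma)\cap V(\sigma)^\perp$ for some
$\sigma$ of length $2N$. Then $\sigma$ is live in it, so its depth is at
least $2N$.

\emph{The end-sequent.} For $\sigma$ of even length, \eqref{dense} and
distributivity give
\begin{align*}
\textstyle\bigvee_x\bigwedge_yV(\sigma xy)
 &=\textstyle\bigvee_x\bigwedge_y\bigl(V(\sigma)\vee[\sigma xy]\bigr)=V(\sigma),\\
\textstyle\bigvee_x\bigwedge_yO(\sigma xy)
 &=\textstyle\bigvee_x\bigl(O(\sigma)\wedge[\sigma x]\bigr)=O(\sigma).
\end{align*}
Now $\nu$ evaluates the prefixes of $\theta_n$ and $\theta'_n$ by joins and
meets. (The double negations that arise from unabbreviating $\exists$ stand
before universal sentences, not tellers.) Hence
$\nu(\theta_n)=V(\ang{})=0$ for all $n$, while
$\nu(\theta'_N)\geq O(\ang{})=1$. So $\tv{\delta'}=1$ and $\tv\delta=0$,
and the empty condition refutes $\delta'\Then\delta$. By
Lemma~\ref{trace}, a condition of depth at most $h<2N$ refutes an initial
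sequent. This is a contradiction.
\end{proof}

\begin{remark}
The step that fails in \cite{CS} is Lemma~4.12, where the induction
hypothesis for infinitary derivations is applied to a sequent with a free
variable. If that induction is external, it provides a separate derivation
for each numeral, and no rule merges these. If it is internal, it is an
induction on inferences, which $\PKF^+$ does not have.
\end{remark}

\subsection{From $\KF$-significant inferences to $\Pni$-provable sequents}

We first check that nested induction proves nothing too strong.

\begin{lemma}\label{sound}
Suppose $\KF$ proves transfinite induction for all $\LT$-formulae along
each $\lhd\in\R$. If $\PKF[\R]+H\vdash S$, then $\KF+H^+\vdash S^+$.
\end{lemma}
\begin{proof}
By induction on derivations. Under $^+$ the logical rules become
classically valid, the truth sequents are unchanged up to equivalence, (N)
becomes trivial, and $\IND$ is an instance of induction. For $\NI_\lhd$,
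assume that all of $\Gamma^+$ and none of $\Delta^+$ holds. Prove
$\forall u(A^+(y,u)\to B^+(y,u))$ by $\lhd$-induction on $y$. Operators are
monotone in $X$, so the hypothesis gives $\Phi(A_y)^+\to\Phi(B_y)^+$ and
$\Psi(A_y)^+\to\Psi(B_y)^+$. The three premises complete the chain.
\end{proof}

For the converse we read a cut-free classical derivation as a two-sided
derivation of positive sentences. Each use of an axiom becomes a cut, and a
cut is where the induction hypothesis is needed twice.

\begin{lemma}[Main Lemma]\label{complete}
If $\KF+H^+\vdash S^+$, then $\Pni+H\vdash S$.
\end{lemma}
\begin{proof}
\emph{Step 1: one axiom.} The given proof uses instances of finitely many
truth sequents and members of $H^+$. Taking conjunctions and disjunctions
and coding tuples, write these as $C^j(x)\Then D^j(x)$ for $j<m$, with
positive $C^j,D^j$. Define $C(\ang{j,x})$ and $D(\ang{j,x})$ by cases on
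$j<m$ as $C^j(x)$ and $D^j(x)$, and let both be false on other arguments.
Then $C$ and $D$ are positive, and by Lemma~\ref{transp}
\begin{equation}\label{CD}
\PKF+H\vdash C(x)\Then D(x).
\end{equation}
Write $S^+$ in the same way as $E(x)\Then F(x)$, and put $C,D,E,F$ in
negation normal form. Let $\xi$ be $\exists x(C(x)\wedge\nn D(x))$. Then
$\PA_T$ proves the disjunction of $\{\xi,\nn E(x),F(x)\}$. Apply
Fact~\ref{cutelim} to this set.

\emph{Step 2: two-sided sequents.} By recursion along paths we assign to
each node finite sets $\Gamma_u,\Delta_u$ of positive sentences in normal
form such that, provably in $\PA$,
\begin{equation}\label{inv}
\Lambda_u\subseteq\nn\Gamma_u\cup\Delta_u\cup\{\xi\}
 \cup\{C(\bar n)\wedge\nn D(\bar n)\mid n\in\omega\}.
\end{equation}
At $r(n)$ the sets are $\{E(\bar n)\}$ and $\{F(\bar n)\}$. A successor
inherits both sets, with an addition determined by the first of the
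following cases that applies.
\begin{enumerate}[(a)]
\item The principal formula is in $\Delta_u$. Add its relevant component to
the succedent.
\item The principal formula is $\nn\gamma$ with $\gamma\in\Gamma_u$. Add
the corresponding component of $\gamma$ to the antecedent.
\item The principal formula is $\xi$, or the inference is (Rep). Add
nothing.
\item The principal formula is $C(\bar n)\wedge\nn D(\bar n)$. Add
$C(\bar n)$ to the succedent of $u[0]$, and $D(\bar n)$ to the antecedent
of $u[i]$ for $i\geq1$.
\end{enumerate}
By \eqref{inv} the cases are exhaustive for nodes other than axioms, and
each preserves \eqref{inv}. Write $\mathrm{Ax}(u)$ for axioms,
$\mathrm{Cut}(u)$ for case (d), $\mathrm{Ex}(u)$ for case (b) with
inference $(\bigwedge)$, and $\mathrm{Un}(u)$ for all other nodes. Put
\[
A(u):=\forall x(x\in\Gamma_u\to Tx),\qquad
B(u):=\exists x(x\in\Delta_u\wedge Tx).
\]
With the type of the node $u$ as an arithmetical assumption, $\PKF+H$
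derives
\[
\begin{array}{ll}
\mathrm{Ax}:& A(u)\Then B(u);\\[2pt]
\mathrm{Un}:& A(u)\Then\forall i\,A(u[i]),\qquad
  \forall i\,B(u[i])\Then B(u);\\[2pt]
\mathrm{Ex}:& A(u)\Then\exists i\,A(u[i]),\qquad
  \exists i\,B(u[i])\Then B(u);\\[2pt]
\mathrm{Cut}:& A(u)\Then A(u[0]),\qquad
  A(u),B(u[0])\Then A(u[1]),B(u),\qquad B(u[1])\Then B(u).
\end{array}
\]
For an axiom, \eqref{inv} shows that $\Delta_u$ contains a true
arithmetical literal, or $\Gamma_u$ contains a false one, or
$Tt\in\Gamma_u$ and $Ts\in\Delta_u$ with $\val(s)=\val(t)$. Use (T1) or
(T2).

For Un and Ex, note that by (T3)--(T5) the truth predicate commutes with
$\wedge,\vee,\forall,\exists$. In case (a) with $(\bigwedge)$ and principal
formula $\varphi$, the antecedent is unchanged, and
$\forall i\,B(u[i])$ is $\forall i(B(u)\vee T\varphi_i)$. This yields
$B(u)\vee T\varphi$ and hence $B(u)$. In case (a) with $(\bigvee)$ use
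$T\varphi_k\Then T\varphi$. In case (b) the succedent is unchanged. Use
$T\gamma\Then T\gamma_k$ for $(\bigvee)$ and
$T\gamma\Then\exists i\,T\gamma_i$ for $(\bigwedge)$. Case (c) is trivial.

For a cut, the outer sequents are trivial. The middle one follows from
$T\cor{C(\dot n)}\Then T\cor{D(\dot n)}$, which holds by \eqref{CD} and
Lemma~\ref{transp}.

\emph{Step 3: one nested induction.} Let $G$ be the arithmetical formula
``$u$ is a node and $o(u)=y$'', and let $X_i$ abbreviate
$X(o(u[i]),u[i])$. Put $A^*(y,u):=G\wedge A(u)$, $B^*(y,u):=B(u)$, and
\begin{align*}
\Phi(X):={}&G\wedge A(u)\wedge\bigl[\mathrm{Ax}(u)
 \vee(\mathrm{Un}(u)\wedge\forall i\,X_i)
 \vee(\mathrm{Ex}(u)\wedge\exists i\,X_i)
 \vee(\mathrm{Cut}(u)\wedge X_0)\bigr],\\
\Psi(X):={}&B(u)\vee(G\wedge\mathrm{Cut}(u)\wedge X_1).
\end{align*}
We use $\NI_{\prec_\alpha}$. If $G$ holds and $u$ is not an axiom, then
$o(u[i])\prec_\alpha y$. So substituting $A^*_y$ or $B^*_y$ for $X$ makes
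$X_i$ equivalent to $A(u[i])$ or $B(u[i])$ respectively. Now distinguish
cases on the type of $u$. The premise $A^*(y,u)\Then\Phi(A^*_y)$ follows
from the first sequents for Un, Ex and Cut. The premise
$\Phi(B^*_y)\Then\Psi(A^*_y)$ follows from the sequent for Ax and the
second sequents for Un, Ex and Cut. The premise
$\Psi(B^*_y)\Then B^*(y,u)$ follows from the third sequent for Cut.

The conclusion at $u=r(x)$ and $y=o(r(x))$ gives
$T\cor{E(\dot x)}\Then T\cor{F(\dot x)}$. By Lemma~\ref{transp} we obtain
$S$.
\end{proof}

$\KF$ proves transfinite induction along each $\prec_\alpha$ for all
formulae \citep{Gen}. The two lemmas therefore answer Question b).

\begin{proposition}[\textsc{Reinhardt's Challenge}]\label{main}
For every set $H$ of sequents and every sequent $S$,
\[
\Pni+H\vdash S\qquad\text{if and only if}\qquad\KF+TH\vdash TS.
\]
In particular, $\Pni_\star=\KF_\star\SI$ for all $\star$.
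\end{proposition}

\subsection{Reaching $\varepsilon_0$ from within}

So far the ordinal $\varepsilon_0$ has been taken over from the analysis of
the classical theory. We now remove it from the axiomatization, by an
autonomy condition in the spirit of the schematic theories of \cite{Fef}.
Add a unary predicate $P$ to the language, and extend the logic and the
induction rules to formulae containing it. The truth sequents continue to
concern $\LT$ only. Nothing is assumed about $P$; in particular it is not
assumed to behave classically.

\begin{definition}[$\Paut$]
Let $\R_0=\emptyset$. Let $\R_{n+1}$ be the set of all $\lhd$ such that
$\emptyset\Then Px$ is derivable in $\PKF[\R_n]$ from the additional
initial sequent
\[
\forall z(z\lhd y\to Pz)\Then Py.
\]
$\Paut$ is the $\LT$-theory $\PKF[\bigcup_n\R_n]$.
\end{definition}

\begin{proposition}\label{aut}
For all $H$ and $S$ in $\LT$, $\Paut+H\vdash S$ if and only if
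$\KF+TH\vdash TS$. In particular, $\Paut_\star=\KF_\star\SI$.
\end{proposition}
\begin{proof}
\emph{From left to right.} By Lemma~\ref{sound}, it suffices to show by
induction on $n$ that $\KF$ proves transfinite induction along each
$\lhd\in\R_n$ for every formula $\psi$. Let $\lhd\in\R_{n+1}$, witnessed by
a derivation that does not contain the parameters of $\psi$. Extend $^+$ by
translating $Pt$ as $\psi(t)$ and $\neg Pt$ as $\neg\psi(t)$. Assume in
$\KF$ that $\psi$ is progressive along $\lhd$. This is the translation of
the additional initial sequent. The proof of Lemma~\ref{sound} then applies
to the derivation and yields $\forall x\,\psi(x)$.

\emph{From right to left.} By Proposition~\ref{main}, it suffices to show
that each $\prec_\gamma$ belongs to some $\R_n$. We adapt the jump argument
of \cite{Gen}; compare \cite{FNH}. Assume the additional initial sequent
for $\prec_\gamma$, let $u$ range over notations, and put
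\[
Q(u):=\forall z(z\prec u\wedge z\prec\gamma\to Pz).
\]
Then $Q(0)$ and $Q(u)\Then Q(u+1)$ are derivable. Moreover, $Q$ is
preserved downwards and under suprema of definable families. Finally $Q(\gamma)$
yields $Px$ for every $x$, since numbers not below $\gamma$ have no
$\prec_\gamma$-predecessors.

One use of $\IND$ gives $Q(u)\Then Q(u+\omega)$, and a second gives
$Q(\omega^2)$. So ${\prec_\gamma}\in\R_1$ for $\gamma\leq\omega^2$.

Next let ${\prec_\beta}\in\R_n$ with $\beta$ a limit. Apply
$\NI_{\prec_\beta}$ to
\begin{align*}
A(y,u)&:=y\prec\beta\wedge\text{``$u$ is a notation''}\wedge Q(u),
\qquad\quad B(y,u):=Q(u+2^y),\\
\Phi(X)&:=A(y,u)\wedge\forall z(z\prec y\to X(z,u)),\\
\Psi(X)&:=A(y,u)\wedge\bigl[B(y,u)\vee
   \exists z(y=z+1\wedge X(z,u+2^z))\bigr],
\end{align*}
where the operations are those of ordinal arithmetic. The first premise is
immediate. For the second, $\Phi(B_y)$ gives $Q(u)$ and $Q(u+2^z)$ for all
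$z\prec y$. If $y$ is $0$ or a limit, $B(y,u)$ follows. If $y=z+1$, we have
$A(z,u+2^z)$. The third premise holds because $u+2^z+2^z=u+2^{z+1}$.

The conclusion at $u=0$ is $y\prec\beta\Then Q(2^y)$, whence $Q(2^\beta)$.
So ${\prec_\gamma}\in\R_{n+1}$ for all $\gamma\leq2^\beta$. Iterating
$\beta\mapsto2^\beta$ from $\omega^2$ gives
$\omega^\omega,\omega^{\omega^\omega},\dots$, which is cofinal in
$\varepsilon_0$.
\end{proof}

\subsection{Optimality}

Proposition~\ref{main} becomes false if the induction hypothesis may be
used only once, however long the induction.

\begin{proposition}\label{twice}
There are a finite set $H$ and a closed sequent $S$ such that
$\KF+TH\vdash TS$, but for no $\star$ is $S$ derivable in $\Pwf_\star+H$,
even with $\LI_\lhd$ for all well-founded $\lhd$.
\end{proposition}
\begin{proof}
Let $\sigma$ range over finite sequences of integers, and $i,j$ over
integers. Put $a(n,\sigma):=\tau(\ang{0,n,\sigma})$ and
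$b(n,\sigma):=\tau(\ang{1,n,\sigma})$. Let $H$ consist of
\begin{align*}
|\sigma|<n,\ a(n,\sigma)&\Then\exists i\,a(n,\sigma i), &
|\sigma|<n,\ b(n,\sigma(i+1))&\Then a(n,\sigma i),\\
|\sigma|<n,\ \forall j{\leq}i\ b(n,\sigma j)&\Then b(n,\sigma), &
|\sigma|=n,\ a(n,\sigma)&\Then b(n,\sigma),
\end{align*}
and let $S$ be $\exists n\,a(n,\ang{})\Then\exists n\,b(n,\ang{})$. In
$\KF+TH$ we prove $a(n,\sigma)\to b(n,\sigma)$ by induction on
$n-|\sigma|$. The base is the fourth sequent. In the step, $a(n,\sigma)$
gives some $a(n,\sigma i)$. The hypothesis and the second sequent give
$b(n,\sigma j)$ for all $j\leq i$, by a side induction on $i-j$. The third
sequent then gives $b(n,\sigma)$.

\emph{The lattice.} The conditions are the sequences $\sigma$, with
$\dep(\sigma)=|\sigma|$. Assign real intervals $[l_\sigma,r_\sigma]$ to
them by $l_{\ang{}}=0$, $r_{\ang{}}=1$ and
\[
l_{\sigma i}=l_\sigma+(r_\sigma-l_\sigma)\frac{2^i}{1+2^i},\qquad
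r_{\sigma i}=l_{\sigma(i+1)}.
\]
The intervals of the $\sigma i$ accumulate at both ends of the interval of
$\sigma$. For $t\in[0,1]$ let $U_t=\{\sigma\mid r_\sigma\leq t\}$. The
accumulation shows that $U_t^\perp=\{\sigma\mid l_\sigma\geq t\}$, that
$U_t$ is regular, and that (G) holds. The map $t\mapsto U_t$ preserves
suprema and infima, and is injective because the lengths of the intervals
tend to $0$ with the depth. So we may identify this graded lattice with
$[0,1]$.

\emph{Linear induction.} Suppose $\sigma$ refutes the conclusion of an
instance of $\LI_\lhd$. We claim that an extension of depth at most
$|\sigma|+2$ refutes a premise. Suppose not, fix the parameters, and let
$c=r_{\sigma0}=l_{\sigma1}$. We show by $\lhd$-induction on $y$ that, for
all $u$,
\[
\tv{A(y,u)}>c\quad\text{implies}\quad\tv{B(y,u)}\geq c.
\]
Let $\tv{A(y,u)}>c$. Then $\tv{\Phi(A_y)}>c$, since otherwise $\sigma1i$
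would refute the first premise for sufficiently small $i$. Next,
$\tv{\Phi(B_y)}\geq c$. This follows from the induction hypothesis by
induction on $\Phi$: if a join exceeds $c$ then one of its terms does, and
if a meet exceeds $c$ then all its terms do. Finally
$\tv{B(y,u)}\geq c$, since otherwise $\sigma0i$ would refute the second
premise for sufficiently large $i$. But $\sigma$ refutes the conclusion, so
$\tv{A(s,t)}\geq r_\sigma>c>l_\sigma\geq\tv{B(s,t)}$. This contradiction
proves the claim.

\emph{The valuation.} As before we may assume $\star\in\{\cs,\cp\}$.
Suppose $S$ has a derivation of height $h$, and let $N>2h$. Use
Lemma~\ref{model} with $W=V$ to give $a(N,\sigma)$ the value $r_\sigma$,
$b(N,\sigma)$ the value $l_\sigma$, and all other tellers the value $0$.
All initial sequents of $\Pwf_\star$ hold, and so do the first three
members of $H$. A condition that refutes the fourth has its interval inside
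that of a sequence of length $N$, so its depth is at least $N$. The empty
sequence refutes $S$. By the claim and Lemma~\ref{trace}, a condition of
depth at most $2h$ refutes an initial sequent, which is impossible.
\end{proof}

\begin{proposition}\label{bound}
For each $\star$ and $\alpha<\varepsilon_0$, some sequent in $\KF_\star\SI$
is not derivable in $\PKF[\{\prec_\beta\mid\beta\leq\alpha\}]+H_\star$.
\end{proposition}
\begin{proof}
The proof of Lemma~\ref{sound} for this system uses ordinary induction for
formulae $\varphi^+$, which covers the induction axioms of $\PA$, and
induction along $\prec_\alpha$ for formulae $\forall u(A^+\to B^+)$. By
Lemma~\ref{transp}, whose classical part needs only the truth sequents and
$\mathsf I\Sigma_1$, the formulae $\varphi^+,A^+,B^+$ can be replaced by
$T$ applied to substitution instances of a parameter. So one instance of
each scheme suffices, and all arithmetical theorems of the system are
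provable in a finitely axiomatized subtheory $U$ of $\KF_\star$ containing
$\mathsf I\Sigma_1$. Having full induction, $\KF_\star$ is reflexive and
proves $\mathrm{Con}(U)$. Thus $\emptyset\Then\mathrm{Con}(U)$ is in
$\KF_\star\SI$, and by G\"odel's second incompleteness theorem it is not
derivable in the system.
\end{proof}

\subsection{Generalized Reinhardt Problem}

\citet[Proposition~4.18]{CS} show that every significant inference has a
classical derivation all of whose nodes are significant. They do so by
adding the end-sequent to every node, and this construction is unaffected
by Proposition~\ref{neg}. They ask whether there is also a derivation whose
\emph{steps} the non-classical reasoner can follow. For full induction the
answer is positive, if $\Pni_\star$ is the non-classical theory and derived
rules are allowed on both sides.

\begin{corollary}
If $\KF_\star\vdash TS$, then $TS$ has a derivation in which all formulae
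are positive, every node belongs to $\KF_\star\SI$, and every step is a
derivable sequent or rule of both $\KF_\star$ and $\Pni_\star$.
\end{corollary}
\begin{proof}
By Proposition~\ref{main} and Lemma~\ref{transp}, $TS$ has a derivation in
$\Pni_\star$. Apply $^+$ to all its sequents, which leaves $TS$ unchanged.
Each step of the result is valid in $\KF_\star$ by the proof of
Lemma~\ref{sound}. It is valid in $\Pni_\star$ because
$\varphi\Iff\varphi^+$ is derivable there. Every node is then derivable in
$\Pni_\star$, and so is significant.
\end{proof}

\section{Conclusion}

For sentences, the difference between $\KF$ and $\PKF$ is a matter of how
far transfinite induction reaches. For inferences it is also a matter of
what induction may be applied to. No amount of induction on formulae
recovers the significant inferences of $\KF$, whereas nested induction
recovers them exactly, in the original language and logic of $\PKF$.

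This changes what a defender of Reinhardt's program has to justify. By
Proposition~\ref{aut}, the well-foundedness of the ordinals below
$\varepsilon_0$ need not be borrowed from classical reasoning. It is enough
to accept that a relation shown to support induction for an arbitrary
predicate also supports induction for inferences. By
Proposition~\ref{neg}, some principle that goes beyond induction on
formulae is unavoidable.

We have not settled one finer question. Proposition~\ref{twice} uses a
non-empty set $H$, and we do not know whether linear induction below
$\varepsilon_0$ suffices to axiomatize $\KF\SI$ itself.

\end{document}
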